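\documentclass[reqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\LARGE Which Pfaffians Are Correlation Functions\\ of Planar Dimer Covers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boundary monomer correlations of a planar dimer model are the principal Pfaffians of a single skew-symmetric matrix. We ask whether, conversely, every matrix with non-negative principal Pfaffians comes from a planar graph with positive weights. This is true for up to five boundary sites and false, on an open set of matrices, for six or more. The obstruction is identified for two weakly coupled systems. Pfaffian positivity confines their coupling to the maximal tensor product of two cones, planarity confines it to the minimal one, and for systems with constant correlations the second condition is sharp. Consequently, no conditions on boundedly many sites characterize planar correlations. We also show that testing Pfaffian positivity is coNP-complete.
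\end{abstract}

\section{Introduction}

By the work of Kasteleyn, Temperley and Fisher \cite{Kas,TF}, the dimer partition function of a planar graph is a Pfaffian. The same structure governs monomers placed along the boundary: their multi-point correlations are Pfaffians of the two-point function \cite{Kuo,PR,GJL,Spe}. Aizenman, La\'inz Valc\'azar and Warzel \cite{ALW} traced this to a switching symmetry of the double dimer model and to the fact that disjoint paths in a disc do not cross. For positive edge weights, the boundary correlations of a planar graph are thus encoded in a skew-symmetric matrix all of whose principal Pfaffians are non-negative. The inverse problem asks whether planarity imposes anything more.

For the other classical planar models, the sign conditions which come with the exact solution turn out to be the only ones. This was proved for electrical networks in \cite{CGV,CIM} and for bipartite dimer models by Postnikov \cite{Pos} (see also \cite{Lam}). For the ferromagnetic Ising model the conditions were studied by Lis \cite{Lis}, and the inverse problem was solved by Galashin and Pylyavskyy \cite{GP}. Van Engelenburg, Heeney and Lis \cite{EHL} recently showed that, within a class of spin models, Pfaffian relations already force the correlations to be those of a planar Ising model.

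For dimer models which are not bipartite, Speyer \cite{Spe} proposed developing the corresponding theory of matrices with non-negative Pfaffians. Ding and Kim \cite{DK} expressed that condition through almost-principal minors. Lam and Pylyavskyy \cite{LP} observed that it does not guarantee a realization by a directed planar network of Stembridge's type. Those networks form a narrower class, and their four-site example does come from a dimer model. We are not aware of an earlier answer to the inverse problem for general planar dimer covers.

We show that here the answer is different. Non-negativity of the Pfaffians is sufficient for up to five boundary sites. For six it is not, as a switching inequality and an explicit matrix with entries $0,\pm1$ demonstrate (Theorem~\ref{thm:threshold}).

Our main result, Theorem~\ref{thm:main}, explains the failure. Divide the boundary into two arcs which are nearly independent. Each arc determines a convex cone, which describes how one further site may be correlated with it. Pfaffian positivity requires only that the coupling of the arcs lie in the maximal tensor product of the two cones. We prove that in a planar graph, of whatever size, it lies asymptotically in the minimal tensor product. The distinction is the one between no-signalling and local hidden variables, and the six-site example corresponds to the box of Popescu and Rohrlich \cite{PRbox}. When the correlations within each arc are constant we also prove the converse, and the two conditions become the unit balls of two explicit norms whose ratio is unbounded. It follows that planarity cannot be recognized from boundedly many sites at a time. It also follows that, unless $\mathrm{P}=\mathrm{NP}$, Pfaffian positivity has no efficient test of the kind familiar from total positivity \cite{FZ}.

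The necessary condition comes from varying one edge weight at a time. By the Pfaffian relations the correlation matrix then moves in a direction of rank two, and we show that some edge changes the coupling at least as much as it changes the arcs. The matrix is split repeatedly along such directions. This is the method of laminates from the calculus of variations \cite{Mul}, and the role of low rank is reminiscent of \cite{KK}. The positive result for five sites adapts the reduction of totally positive matrices by elementary factors \cite{Whi,Pos,Lam}.

We do not obtain a global description of the planar correlation matrices for six or more sites, and the complexity of recognizing them remains open.

\section{Dimer covers and their boundary correlations}

By a \emph{planar model} with $n$ sites we mean a finite graph embedded in a closed disc, with edge weights $K_e>0$ and with distinct vertices $1,\dots,n$ placed in cyclic order on the boundary circle. There is no restriction on the size of the graph. For $S\subset[n]=\{1,\dots,n\}$, let $\Omega(S)$ be the set of dimer covers (perfect matchings) of the graph with the vertices of $S$ removed. The function
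\begin{equation}
Z(S)\ =\ \sum_{\omega\in\Omega(S)}\ \prod_{e\in\omega}K_e
\end{equation}
is the model's \emph{signature}. If $Z(\emptyset)>0$, its \emph{correlation matrix} is the skew-symmetric matrix $A$ with
\[
A_{ij}\ =\ Z(\{i,j\})/Z(\emptyset)\,,\qquad i<j\,.
\]
We write $A_S$ for the principal submatrix on $S$, with $\Pf A_\emptyset=1$, and rely on the following known result; see \cite[Theorem 4.1]{ALW} or \cite{GJL,Spe}.

\begin{theorem}[Pfaffian boundary correlations]\label{thm:Pf}
In a planar model with $Z(\emptyset)>0$ one has $Z(S)/Z(\emptyset)=\Pf A_S$ for every $S\subset[n]$ of even size.
\end{theorem}

Let $\cR_n$ be the set of correlation matrices of planar models with $n$ sites. Let $\cP_n$ be the set of real skew-symmetric $n\times n$ matrices with $\Pf A_S\ge0$ for all even $S$, and $\cP_n^+$ the open subset on which all these Pfaffians are positive. By Theorem~\ref{thm:Pf}, the closure $\overline{\cR_n}$ is contained in $\cP_n$.

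The class of planar signatures is preserved by the following operations.
\begin{enumerate}[i.]
\item A site may be \emph{forgotten}, which passes to a principal submatrix of $A$. An \emph{idle} site, whose removal makes $Z$ vanish, may be inserted anywhere as an endpoint of an isolated edge.
\item A site may be \emph{rescaled}: dividing the weights of its edges by $t>0$ multiplies its row and column of $A$ by $t$.
\item A site $i$ may be \emph{flipped}, by attaching to it a pendant edge of weight $1$ whose free end becomes the new site. This replaces $Z(S)$ by $Z(S\triangle\{i\})$.
\item Let $i,j$ be cyclic neighbours, $\tau\subset\{i,j\}$ and $t\ge0$. The corresponding \emph{gate} performs the replacement
\begin{equation}\label{eq:gate}
Z(S)\ \mapsto\ Z(S)+t\,Z(S\triangle\{i,j\})\qquad\text{whenever } S\cap\{i,j\}=\tau\,,
\end{equation}
and leaves the other values unchanged. For $\tau=\emptyset$ this adds an edge $ij$ of weight $t$. The other cases are conjugate to this one by flips.
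\end{enumerate}
The gate with $\tau=\{i,j\}$ adds $t$ to the correlation of $i$ and $j$. The gate with $\tau=\{j\}$ \emph{copies} $i$ into $j$: for each $k\ne i,j$ it adds $t$ times the correlation of $i$ and $k$ to that of $j$ and $k$. Neither changes $Z(\emptyset)$ or any other pair correlation.

\section{The double dimer model and a six point inequality}

The switching argument, which in \cite{ALW} produces the Pfaffian identities, also produces inequalities. We abbreviate $Z(\{2,4\})$ to $Z_{24}$, and so on.

\begin{proposition}[Six point inequality]\label{prop:six}
In every planar model with six sites,
\begin{equation}\label{eq:six}
Z_{24}\,Z_{1356}\ \le\ Z_{14}\,Z_{2356}+Z_{35}\,Z_{1246}+Z_{13}\,Z_{2456}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $S=\{2,4\}$ and $T=\{1,3,5,6\}$. The overlay of $\omega_1\in\Omega(S)$ and $\omega_2\in\Omega(T)$ consists of doubled edges, loops, and three vertex-disjoint paths which pair the six sites. By planarity the pairing is one of
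\[
12|34|56\,,\quad 12|36|45\,,\quad 14|23|56\,,\quad 16|23|45\,,\quad 16|25|34\,.
\]
Each of these contains at least one of the pairs $12$, $16$, $56$. On the configurations in which $i$ is joined to $j$, exchanging $\omega_1$ and $\omega_2$ along that path is a weight-preserving injection into $\Omega(S\triangle\{i,j\})\times\Omega(T\triangle\{i,j\})$. The three pairs give the three terms on the right of \eqref{eq:six}.
\end{proof}

This inequality is not a consequence of the signs of the Pfaffians.

\begin{theorem}[Threshold]\label{thm:threshold}
If $n\le5$ then $\cR_n=\cP_n$. If $n\ge6$ then $\overline{\cR_n}\ne\cP_n$.
\end{theorem}

\begin{proof}
The first statement is proved in Appendix~\ref{app}. For the second, consider
\begin{equation}\label{eq:example}
A\ =\ \begin{pmatrix}
0&1&1&0&1&1\\
-1&0&1&1&1&0\\
-1&-1&0&1&0&0\\
0&-1&-1&0&1&1\\
-1&-1&0&-1&0&1\\
-1&0&0&-1&-1&0
\end{pmatrix}.
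\end{equation}
Its principal Pfaffians of order four and six are
\begin{align*}
0&\quad\text{on } 1234,\ 1235,\ 1456,\ 2456\,,\\
1&\quad\text{on } 1236,\ 1356,\ 2346,\ 2356,\ 3456\,,\\
2&\quad\text{on } 1245,\ 1246,\ 1256,\ 1345,\ 1346,\ 2345,\ 123456\,.
\end{align*}
Hence $A\in\cP_6$. For this matrix \eqref{eq:six} would read $1\le0$, so $A\notin\overline{\cR_6}$. For $n>6$, add zero rows and columns.
\end{proof}

The example was suggested by the whirl and curl matrices of \cite{LPwhirl}. It consists of two triples of sites, with constant correlations inside each triple, and a coupling between them. We turn next to the general form of this situation.

\section{Extension cones for a pair of systems}\label{sec:cones}

Let $B\in\cP_p$. For a set $s=\{i_1<\dots<i_k\}\subset[p]$ of odd size, and $\phi\in\R^p$, put
\begin{equation}
\pi_s(\phi)\ =\ \sum_{a=1}^k(-1)^{a-1}\,\phi_{i_a}\,\Pf B_{s\setminus\{i_a\}}\,.
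\end{equation}
This is the Pfaffian of $B_s$ bordered by one more site, whose correlations with the old sites are given by $\phi$.

\begin{definition}
The \emph{extension cone} of $B$ is
\[
\cC(B)\ =\ \{\phi\in\R^p:\ \pi_s(\phi)\ge0\ \text{ for all odd } s\}\,.
\]
For $B\in\cP_p$ and $B'\in\cP_q$, with functionals $\pi_s$ and $\pi'_{s'}$, we define two cones of $p\times q$ matrices:
\begin{enumerate}[i.]
\item $\cC_{\min}$ consists of the finite sums of matrices $\phi\psi^T$ with $\phi\in\cC(B)$ and $\psi\in\cC(B')$;
\item $\cC_{\max}$ consists of the $X$ with $(\pi_s\otimes\pi'_{s'})(X)\ge0$ for all odd $s$ and $s'$.
\end{enumerate}
\end{definition}

These are the minimal and the maximal tensor product of the extension cones. All the cones are polyhedral, hence closed. Since $\pi_{\{i\}}(\phi)=\phi_i$, they consist of non-negative vectors and matrices. Clearly $\cC_{\min}\subset\cC_{\max}$.

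Now split $n=p+q$ sites into the first $p$ and the last $q$, and write
\begin{equation}\label{eq:blocks}
A\ =\ \begin{pmatrix}B&X\\-X^T&B'\end{pmatrix}.
\end{equation}
We call $X$ the \emph{coupling}. For sets $s$ and $s'$ in the first and the second arc, sorting the terms of the Pfaffian by the number of pairs which join the arcs gives
\begin{equation}\label{eq:expand}
\Pf A_{s\cup s'}\ =\ \begin{cases}
\Pf B_s\,\Pf B'_{s'}+O(|X|^2)&\text{if $s,s'$ are even,}\\[2pt]
(\pi_s\otimes\pi'_{s'})(X)+O(|X|^3)&\text{if $s,s'$ are odd,}
\end{cases}
\end{equation}
uniformly for bounded $B$ and $B'$.

The cones are explicit for the matrix $\Lambda_p$ whose entries above the diagonal all equal $1$, and whose even principal Pfaffians therefore all equal $1$. Let $\xi_0=\one$ be the all-ones vector. For $1\le a<p$ let $\xi_a\in\R^p$ equal $+1$ on $\{1,\dots,a\}$ and $-1$ elsewhere. These vectors form a basis, and
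\[
\pi_s(\xi_0)=1\,,\qquad \pi_s(\xi_a)\ =\ \sigma_a(s)\ :=\ -(-1)^{|s\cap[a]|}\,.
\]
The map $s\mapsto\sigma(s)$ is a bijection from the odd sets onto $\{\pm1\}^{p-1}$. Hence
\begin{equation}\label{eq:l1cone}
\cC(\Lambda_p)\ =\ \Big\{\sum_{a\ge0}c_a\xi_a\ :\ \sum_{a\ge1}|c_a|\le c_0\Big\}\,.
\end{equation}
This cone is generated by the set $\cE_p$ of indicator vectors of the non-empty initial and final intervals of $[p]$.

For a $(p-1)\times(q-1)$ matrix $J$ we put
\[
X(J)\ =\ \one\one^T+\sum_{a,b\ge1}J_{ab}\,\xi_a\xi_b^T\,,
\]
and we use the two norms
\[
\|J\|_{\infty,1}=\max_{\sigma_a,\sigma'_b=\pm1}\ \sum_{a,b}J_{ab}\,\sigma_a\sigma'_b\,,\qquad
\|J\|_1=\sum_{a,b}|J_{ab}|\,.
\]

\begin{lemma}[Constant correlations]\label{lem:const}
Let $B=\Lambda_p$ and $B'=\Lambda_q$.
\begin{enumerate}[i.]
\item The minimum of $(\pi_s\otimes\pi'_{s'})(X(J))$ over odd $s,s'$ is $1-\|J\|_{\infty,1}$.
\item If $X(J)\in\cC_{\min}$, then $\|J\|_1\le1$.
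\item If $\sum_{a,b\ge0}|c_{ab}|<1$, then $\one\one^T+\sum_{a,b\ge0}c_{ab}\,\xi_a\xi_b^T$ is an interior point of $\cC_{\min}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity in i.\ equals $1+\sum J_{ab}\,\sigma_a(s)\sigma_b(s')$. For ii., let $\phi=\sum c_a\xi_a$ and $\psi=\sum d_b\xi_b$ lie in the extension cones. By \eqref{eq:l1cone} we have $\sum_{a,b\ge1}|c_ad_b|\le c_0d_0$, and this inequality between the coefficients of $\phi\psi^T$ passes to sums. For iii., note that for all $a,b\ge0$
\[
2\big(\one\one^T\pm\xi_a\xi_b^T\big)\ =\ (\one+\xi_a)(\one\pm\xi_b)^T+(\one-\xi_a)(\one\mp\xi_b)^T\ \in\ \cC_{\min}\,,
\]
and that the matrices $\xi_a\xi_b^T$ form a basis.
\end{proof}

\section{The inverse problem at weak coupling}

Our main result is the following.

\begin{theorem}[Weak coupling]\label{thm:main}
Let $B\in\cP_p$ and $B'\in\cP_q$, let $X$ be a real $p\times q$ matrix, and put $n=p+q$ and
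\[
A_\eps\ =\ \begin{pmatrix}B&\eps X\\-\eps X^T&B'\end{pmatrix}.
\]
The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}[i.]
\item If $B\in\cP_p^+$, $B'\in\cP_q^+$, and $X$ is an interior point of $\cC_{\max}$, then $A_\eps\in\cP_n^+$.
\item If neither $B$ nor $B'$ has a zero row, and $X\notin\cC_{\min}$, then $A_\eps\notin\overline{\cR_n}$.
\item If $B=\Lambda_p$, $B'=\Lambda_q$, and $X$ is an interior point of $\cC_{\min}$, then $A_\eps\in\cR_n$.
\end{enumerate}
\end{theorem}

Part i.\ is immediate from \eqref{eq:expand}. Parts ii.\ and iii.\ are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}. We first draw some consequences.

Write $A_\eps(J)$ for the matrix $A_\eps$ with $B=\Lambda_p$, $B'=\Lambda_q$ and $X=X(J)$, where $p,q\ge2$. By Lemma~\ref{lem:const} and \eqref{eq:expand}, if neither norm of $J$ equals $1$, then for small $\eps$
\begin{equation}\label{eq:dichotomy}
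A_\eps(J)\in\cP_n\iff\|J\|_{\infty,1}<1\,,\qquad\quad
A_\eps(J)\in\cR_n\iff\|J\|_1<1\,.
\end{equation}
For $p=q=3$, the bound $\|J\|_1\le1$ amounts to the Bell inequalities of Clauser, Horne, Shimony and Holt \cite{CHSH}. The matrix \eqref{eq:example} is $A_{1/2}(J)$ with $J=\frac12\big(\begin{smallmatrix}-1&-1\\-1&\phantom{-}1\end{smallmatrix}\big)$, for which $\|J\|_{\infty,1}=1$ and $\|J\|_1=2$. With more sites the gap grows: an $N\times N$ Hadamard matrix $H$ has $\|H\|_{\infty,1}\le N^{3/2}$ and $\|H\|_1=N^2$.

\begin{corollary}[Failure near every product]\label{cor:open}
If $B\in\cP_p^+$ and $B'\in\cP_q^+$ with $p,q\ge3$, then $B\oplus B'$ lies in the closure of the open set $\cP_n^+\setminus\overline{\cR_n}$. In particular, that set is non-empty for every $n\ge6$.
\end{corollary}

\begin{proof}
We use the theorem of Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP}: for two finite-dimensional closed convex cones which have non-empty interior and contain no line, the minimal and maximal tensor products agree only if one of the cones is simplicial.

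Consider the basis vector $\delta_p$ and the vector $\phi=(B_{1p},\dots,B_{p-1,p},0)$. If $p\in s$ then $\pi_s(\delta_p)>0=\pi_s(\phi)$, and if $p\notin s$ then $\pi_s(\phi)>0=\pi_s(\delta_p)$. So both lie in $\cC(B)$, and their sum is an interior point. Each spans an extreme ray: the first is cut out by the equations $\pi_{\{i\}}=0$ for $i<p$, and the second by $\pi_{\{p\}}=\pi_{\{i,j,p\}}=0$ for $i<j<p$. In a simplicial cone of dimension at least three, the sum of two extreme vectors is not an interior point. Thus neither $\cC(B)$ nor $\cC(B')$ is simplicial, and $\cC_{\max}$ has an interior point outside $\cC_{\min}$. Now apply parts i.\ and ii.\ of Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[No criterion of bounded order]\label{cor:local}
For every $k\ge2$ there are an $n>k$ and a matrix in $\cP_n^+\setminus\overline{\cR_n}$ all of whose $k\times k$ principal submatrices belong to $\cR_k$.
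\end{corollary}

\begin{proof}
Let $H$ be a Hadamard matrix of order $N>k^4$. Take $p=q=N+1$ and $J=k^{-2}N^{-3/2}H$, so that $\|J\|_{\infty,1}\le k^{-2}$ and $\|J\|_1>1$. For small $\eps$ we then have $A_\eps(J)\in\cP_n^+\setminus\overline{\cR_n}$.

Select $p'\ge1$ sites in the first arc and $q'\ge1$ in the second, with $p'+q'=k$. Each $\xi_a$ restricts, up to sign, to one of the basis vectors of the smaller system. The restricted coupling therefore has the form in Lemma~\ref{lem:const}.iii, with $p'q'<k^2$ coefficients. Each coefficient is a sum $\sum J_{ab}u_av_b$ with $u_a,v_b\in\{0,\pm1\}$, so its modulus is at most $k^{-2}$. By Theorem~\ref{thm:main}.iii the submatrix is in $\cR_k$ for small $\eps$. A selection within a single arc gives $\Lambda_k$, which is in $\cR_k$ by Lemma~\ref{lem:ports} below. There are only finitely many selections.
\end{proof}

The last consequence needs only the expansion \eqref{eq:expand} and Lemma~\ref{lem:const}.

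\begin{corollary}[Complexity of Pfaffian positivity]\label{cor:conp}
For rational skew-symmetric matrices, membership in $\cP_n$ and membership in $\cP_n^+$ are both coNP-complete.
\end{corollary}

\begin{proof}
An offending set $S$ certifies non-membership. For hardness we relate the norm $\|\cdot\|_{\infty,1}$ to the maximum cut problem, as in \cite{PolR}. Let $\Delta$ be the Laplacian of a graph whose maximum cut has size $c$, and let $k\ge1$ be an integer. Since $\Delta$ is positive semidefinite, $\|\Delta\|_{\infty,1}=\max_\sigma\sigma^T\Delta\sigma=4c$. For $J=\Delta/(4k-2)$, the number $1-\|J\|_{\infty,1}$ is at least $1/(2k-1)$ if $c<k$, and at most $-1/(2k-1)$ otherwise.

The entries of $X(J)$ are bounded by $M=1+\|J\|_1$, and a Pfaffian has at most $n!$ terms. For $\eps=(2k\,n!\,M^3)^{-1}$, the two remainders in \eqref{eq:expand} are thus smaller than $1$ and $\eps/(2k)$, respectively. So $A_\eps(J)\in\cP_n^+$ if $c<k$, and $A_\eps(J)\notin\cP_n$ otherwise. This matrix can be written down in polynomial time.
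\end{proof}

\section{Splitting a planar model along its edges}\label{sec:nec}

This section proves Theorem~\ref{thm:main}.ii. We identify a skew-symmetric matrix $D$ with the two-form $\sum_{i<j}D_{ij}\,\delta_i\wedge\delta_j$. Recall that a non-zero $D$ with $D\wedge D=0$ has the form $b\wedge b'$, and so determines a plane in $\R^n$. Two such forms have zero wedge product exactly when their planes meet non-trivially.

We write $D^\circ$ for the block diagonal part of $D$ in the splitting \eqref{eq:blocks}, and $D^\times$ for its upper right block. Their norms are the Euclidean norms of the entries above the diagonal. Call $D$ \emph{balanced} if
\[
D\wedge D=0\qquad\text{and}\qquad|D^\circ|\le|D^\times|\,.
\]
For a balanced $D$, the block $D^\times$ has rank at most two.

Given a planar model with correlation matrix $A$, put $D_e=\partial A/\partial K_e$, and let $A_i\in\R^n$ be the $i$-th row of $A$.

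\begin{lemma}[Variation at a vertex]\label{lem:vertex}
If the edges $e$ and $f$ share a vertex, or are equal, then $D_e\wedge D_f=0$. At each site $i$,
\begin{equation}\label{eq:gauge}
\sum_{e\ni i}K_eD_e\ =\ -\,\delta_i\wedge A_i\,.
\end{equation}
\end{lemma}

\begin{proof}
Replace $(K_e,K_f)$ by $(K_e+\alpha t,\,K_f+\beta t)$, with $\alpha,\beta\in\R$ and $t$ small. No dimer cover contains two edges at the same vertex, so every $Z(S)$ is affine in $t$. Consequently every ratio $Z(S)/Z(\emptyset)$ is an affine function of the variable $u=t/Z(\emptyset)$, where $Z(\emptyset)$ is evaluated at $t$. By Theorem~\ref{thm:Pf}, this applies to the entries of both $A$ and $A\wedge A$. The coefficient of $u^2$ in $A\wedge A$ therefore vanishes, which says that $(\alpha D_e+\beta D_f)\wedge(\alpha D_e+\beta D_f)=0$. Polarization gives the first claim. Equation \eqref{eq:gauge} is the derivative of the rescaling of site $i$.
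\end{proof}

On $\R^n=\R^p\oplus\R^q$ consider the quadratic form $Q(x,y)=|x|^2-|y|^2$. We call $A$ \emph{block dominant} if $Q(A_i)>0$ for all $i\le p$ and $Q(A_i)<0$ for all $i>p$.

\begin{lemma}[Existence of a balanced edge]\label{lem:balanced}
If the correlation matrix of a planar model is block dominant and $A^\times\neq0$, then $D_e$ is balanced (possibly zero) for some edge $e$.
\end{lemma}

\begin{proof}
We may assume that all $D_e$ are non-zero, so that each has a plane $\Pi_e$.

Suppose that $Q$ is definite on every $\Pi_e$. By Lemma~\ref{lem:vertex} the planes of adjacent edges meet, so the sign of $Q$ on $\Pi_e$ is constant on each connected component of the graph. If $e$ is an edge at the site $i$, then by \eqref{eq:gauge} the plane $\Pi_e$ also meets the span of $\delta_i$ and $A_i$. Since $A_{ii}=0$, on that span we have $Q(\alpha\delta_i+\beta A_i)=\alpha^2Q(\delta_i)+\beta^2Q(A_i)$. This is positive definite for $i\le p$ and negative definite for $i>p$. Hence no component contains sites of both arcs. As $Z(\emptyset)>0$, every component has an even number of vertices, and so $Z(\{i,j\})=0$ whenever $i\le p<j$. This contradicts $A^\times\ne0$.

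Some $\Pi_e$ therefore contains a vector $b=(x,y)$ with $|x|=|y|=1$. Write $D_e=b\wedge b'$ with $b'=(x',y')$ orthogonal to $b$, and put $\kappa=\langle x,x'\rangle=-\langle y,y'\rangle$. Then
\[
|D_e^\times|^2=|xy'^T-x'y^T|^2=|b'|^2+2\kappa^2\,,\qquad
|D_e^\circ|^2=|b'|^2-2\kappa^2\,,
\]
so $D_e$ is balanced.
\end{proof}

\begin{lemma}[Splitting principle]\label{lem:split}
Let $U$ be a bounded open set of skew-symmetric matrices. Assume that every matrix in $\overline U$ is block dominant, and that every matrix in $U$ has non-zero coupling. Then each $A\in\cR_n\cap\overline U$ is the mean of a random matrix $\mathbf A$, taking finitely many values in $\cR_n\cap\partial U$, such that
\begin{equation}\label{eq:jensen}
F(A)\ \le\ \E\,F(\mathbf A)
\end{equation}
for every function $F$ which is convex along all segments of balanced direction contained in $\cP_n\cap\overline U$.
\end{lemma}

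\begin{proof}
We use induction on the number of edges of a model which realizes $A$. If $A\in\partial U$, take $\mathbf A=A$. Otherwise let $e=uv$ be an edge provided by Lemma~\ref{lem:balanced}, and write
\[
Z(S)\ =\ Z^0(S)+K_e\,Z^1(S)\,.
\]
For $k=0,1$, let $A^k$ be the matrix of the ratios $Z^k(\{i,j\})/Z^k(\emptyset)$, provided that $Z^k(\emptyset)>0$. Then $A^0$ is the correlation matrix of the model without $e$. If neither $u$ nor $v$ is a site, $A^1$ is the correlation matrix of the model without $u$ and $v$. If one of them is a site, $A^1$ has a zero row and so lies outside $\overline U$. Thus any $A^k$ which lies in $\overline U$ is realized with fewer edges.

If $D_e=0$, then $A$ does not depend on $K_e$ and equals $A^0$ or $A^1$, and the induction hypothesis applies. If $D_e\ne0$, then as $K_e$ runs over $(0,\infty)$ the correlation matrix traces an open segment or half-line with direction $D_e$, whose finite endpoints are among $A^0,A^1$. Let $A^-$ and $A^+$ be the endpoints of the connected component of $A$ in the intersection of this set with $U$. Each of them either lies in $\cR_n\cap\partial U$, or lies in $U$ and is realized with fewer edges. So the claim holds for $A^-$ and $A^+$. Now write $A$ as a convex combination of $A^\pm$, and mix the two random matrices accordingly.
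\end{proof}

The splitting will be stopped when the coupling is close to rank two. The reason is the following elementary fact.

\begin{lemma}[Couplings of low rank]\label{lem:rank}
A matrix $X\in\cC_{\max}$ of rank at most two belongs to $\cC_{\min}$.
\end{lemma}

\begin{proof}
Regard each $\pi'_{s'}$ as a vector. The vectors $X\pi'_{s'}$, which include the columns of $X$, lie in $\cC(B)$. Hence $\cC(B)\cap\operatorname{range}X$ is a closed cone which spans $\operatorname{range}X$, contains no line, and has dimension at most two. It is therefore generated by a basis $(\phi_k)$ of $\operatorname{range}X$. Write $X=\sum_k\phi_k\psi_k^T$. Then $X\pi'_{s'}=\sum_k\pi'_{s'}(\psi_k)\,\phi_k$ lies in this cone, so $\pi'_{s'}(\psi_k)\ge0$ for all $s'$ and $k$. That is, $\psi_k\in\cC(B')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.ii]
For a $p\times q$ matrix $Y$ let $m(Y)=\sum|Y_{ij}|$, and let $d(Y)$ be its Euclidean distance from the matrices of rank at most two. Note that $|Y|\le m(Y)$, and that $m(A^\times)$ is a linear function of $A$ on $\cP_n$. Since $X\notin\cC_{\min}$, there is a linear functional $\beta$ which is non-positive on $\cC_{\min}$ and satisfies $\beta(X)>0$. We normalize it so that $|\beta(Y)|\le m(Y)$ for all $Y$.

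For $\rho>0$ put
\[
U\ =\ \big\{A:\ |A^\circ-B\oplus B'|<\rho\,,\quad m(A^\times)<\rho^2\,,\quad d(A^\times)>\rho\,m(A^\times)\big\}\,.
\]
As $B$ and $B'$ have no zero row, $U$ satisfies the assumptions of Lemma~\ref{lem:split} when $\rho$ is small. Let $\gamma(\rho)\ge0$ be the least constant such that
\begin{equation}\label{eq:gamma}
\beta(A^\times)\ \le\ \gamma(\rho)\,m(A^\times)
\end{equation}
for all $A\in\cP_n$ with $|A^\circ-B\oplus B'|\le\rho$, $m(A^\times)\le\rho^2$ and $d(A^\times)\le\rho\,m(A^\times)$. Along any sequence of such matrices with $\rho\to0$, each limit point of $A^\times/m(A^\times)$ has rank at most two and, by \eqref{eq:expand}, lies in $\cC_{\max}$. Lemma~\ref{lem:rank} thus shows that $\gamma(\rho)\to0$ as $\rho\to0$.

Let $A_*\in\cR_n$ satisfy $|A_*^\circ-B\oplus B'|<\rho/2$ and $0<m_*<\rho^2$, where $m_*=m(A_*^\times)$. We claim that
\begin{equation}\label{eq:claim}
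\frac{\beta(A_*^\times)}{m_*}\ \le\ \gamma(\rho)+4\rho^2+\frac{1+1/(2\rho^2)}{\log(\rho^2/m_*)}\,.
\end{equation}
If $A_*\notin U$, this follows from \eqref{eq:gamma}. Otherwise let $\mathbf A$ be given by Lemma~\ref{lem:split}, and put $\mathbf m=m(\mathbf A^\times)$, so that $\E\,\mathbf m=m_*$. The boundary of $U$ has three parts. On the part where $d=\rho\,m$ we have \eqref{eq:gamma}. We now show that the other two carry little of the mean of $\mathbf m$.

\emph{The diagonal blocks rarely move far.} The function
\[
F_1(A)\ =\ |A^\times|^2-|A^\circ-A_*^\circ|^2
\]
is convex in balanced directions. By \eqref{eq:jensen},
\[
\E\,|\mathbf A^\circ-A_*^\circ|^2\ \le\ \E\,|\mathbf A^\times|^2\ \le\ \rho^2m_*\,.
\]
The event $|\mathbf A^\circ-B\oplus B'|=\rho$ therefore has probability at most $4m_*$, and
\begin{equation}\label{eq:est1}
\E\big[\mathbf m\,;\ |\mathbf A^\circ-B\oplus B'|=\rho\big]\ \le\ 4\rho^2m_*\,.
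\end{equation}

\emph{The coupling rarely grows large.} With $m=m(A^\times)$, let
\[
F_2(A)\ =\ \frac{|A^\times|^2}{m}-2\rho^2\,m\log\frac{m}{m_*}\,,
\]
extended by continuity to be $0$ when $m=0$. Consider a segment in $\cP_n\cap\overline U$ with balanced direction $D$, and let $\mu$ be the sum of the entries of $D^\times$. The second derivative of $F_2$ along the segment is
\[
\frac2m\,\Big|D^\times-\frac\mu m A^\times\Big|^2-\frac{2\rho^2\mu^2}{m}\,.
\]
Since $D^\times$ has rank at most two, $|D^\times-\frac\mu mA^\times|\ge\frac{|\mu|}{m}\,d(A^\times)\ge\rho|\mu|$. So $F_2$ is convex along the segment. As $F_2(A_*)\ge0$ and $|A^\times|^2/m\le m$, inequality \eqref{eq:jensen} gives
\[
\E\big[\mathbf m\log(\mathbf m/m_*)\big]\ \le\ \frac{m_*}{2\rho^2}\,.
\]
The integrand is at least $-m_*$, whence
\begin{equation}\label{eq:est2}
\E\big[\mathbf m\,;\ \mathbf m=\rho^2\big]\ \le\ m_*\,\frac{1+1/(2\rho^2)}{\log(\rho^2/m_*)}\,.
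\end{equation}

Since $\beta(A_*^\times)=\E\,\beta(\mathbf A^\times)$ and $\beta\le m$, the bounds \eqref{eq:gamma}, \eqref{eq:est1} and \eqref{eq:est2} add up to \eqref{eq:claim}. By continuity, \eqref{eq:claim} also holds for $A_*\in\overline{\cR_n}$. If $A_\eps$ belonged to $\overline{\cR_n}$ for a sequence $\eps\to0$, we would obtain $\beta(X)/m(X)\le\gamma(\rho)+4\rho^2$ for every small $\rho$. This contradicts $\beta(X)>0$.
\end{proof}

Planarity entered this section only through Theorem~\ref{thm:Pf}. The same obstruction therefore applies to any graph, planar or not, whose monomer correlations at the chosen sites are Pfaffian for all positive weights.

\section{Construction of the weakly coupled models}\label{sec:suff}

To prove Theorem~\ref{thm:main}.iii, we realize each of the two blocks by a model with auxiliary sites, and then join these sites by light edges. Some care is needed in order to obtain the matrix $A_\eps$ exactly.

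Consider planar models whose sites are $1,\dots,p,\lambda_1,\dots,\lambda_N$, in this order. We call the $\lambda_k$ \emph{ports}. The \emph{vector} of a port is the element of $\R^p$ which lists its correlations with $1,\dots,p$. The model is \emph{tuned} if its correlation matrix on $[p]$ equals $\Lambda_p$, and the map from the edge weights to this block has a surjective differential. A sequence $(\phi_1,\dots,\phi_N)$ in $\R^p$ is \emph{attainable} if there are tuned models whose port vectors are arbitrarily close to it. No bound is imposed on the correlations between ports.

\begin{lemma}[Ports]\label{lem:ports}
Every finite sequence of vectors from $\cE_p$ is attainable. In particular, $\Lambda_p\in\cR_p$.
\end{lemma}

\begin{proof}
We first show that attainability is preserved by deleting, duplicating and permuting terms. A port may be forgotten. It may be duplicated by inserting an idle site next to it and copying the port into that site.

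To exchange two neighbouring ports $\lambda$ and $\lambda'$, add vertices $u,v$, with edges $\lambda u$ and $\lambda'v$ of weight $t$ and an edge $uv$ of weight $1$. Let $u$ and $v$ replace $\lambda$ and $\lambda'$ as sites. For sets $S$ of other sites, the new signature is
\begin{gather*}
\widetilde Z(S)=Z(S)+t^2Z(S\cup\{\lambda,\lambda'\})\,,\\
\widetilde Z(S\cup\{u\})=t\,Z(S\cup\{\lambda'\})\,,\qquad
\widetilde Z(S\cup\{v\})=t\,Z(S\cup\{\lambda\})\,.
\end{gather*}
Rescale $u$ and $v$ by $1/t$. The block on $[p]$ and the port vectors are then smooth functions of $t$ and of the old weights. At $t=0$ they take their old values, with the two port vectors exchanged. By the implicit function theorem, for small $t>0$ a small change of the old weights makes the new model tuned.

It remains to attain each element of $\cE_p$ at least once in a single sequence. We do this by induction on $p$. For $p=1$, take two idle sites and add $1$ to their correlation.

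For the inductive step, take a tuned model whose ports form two consecutive groups, each approximating a list of $\cE_p$. Insert an idle site $p+1$ after $p$, copy $p$ into it with coefficient $1$, and add $1$ to the correlation of $p$ and $p+1$. The block on $[p+1]$ is now $\Lambda_{p+1}$. Each port vector is extended by repeating its last coordinate.

Next we use up the first group of ports to make the new column adjustable. The set $\cE_p$ spans $\R^p$, and $\one$ is a combination of all its elements with positive coefficients. If the approximation is good enough, the vectors $\tilde\phi_k$ of the first group therefore also span $\R^p$, and $\sum_kw_k\tilde\phi_k=\one$ for some $w_k>0$. Fix a small $c>0$ and rescale the $k$-th of these ports by $cw_k$. Starting from the last of them, copy each into its left neighbour with coefficient $1$ and then forget it. The final copy goes into the site $p+1$, which we then rescale by $1/(1+c)$.

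These operations do not affect the block on $[p]$. The correlations of $p+1$ with $[p]$ become
\[
\frac{\one+c\sum_kw_k\tilde\phi_k}{1+c}\ =\ \one\,.
\]
Varying the $w_k$ moves this column in all directions, so the model is tuned for $\Lambda_{p+1}$. The vectors of the second group have changed by $O(c)$, and $c$ may be chosen as small as we wish. They approximate all the elements of $\cE_{p+1}$ except the indicators of $[p]$ and of $\{p+1\}$. For the first of these, insert an idle site after $p+1$ and copy $p+1$ into it. For the second, insert another idle site directly after $p+1$ and add $1$ to its correlation with $p+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.iii]
List the pairs in $\cE_p\times\cE_q$ as $(\phi_k,\psi_k)$, $k=1,\dots,N$. The matrices $\phi_k\psi_k^T$ generate $\cC_{\min}$ and span the space of $p\times q$ matrices. The interior point $X$ is a combination of all of them with positive coefficients. The last two properties persist under small perturbations of the vectors.

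By Lemma~\ref{lem:ports} there are thus tuned models for $\Lambda_p$ and $\Lambda_q$, with ports $\lambda_1,\dots,\lambda_N$ and $\lambda'_N,\dots,\lambda'_1$ respectively, whose vectors $\tilde\phi_k$ and $\tilde\psi_k$ have the following property: the matrices $\tilde\phi_k\tilde\psi_k^T$ span, and
\[
X\ =\ \sum_kw_k\,\tilde\phi_k\tilde\psi_k^T\qquad\text{with all } w_k>0\,.
\]
Place the two models side by side, join $\lambda_k$ to $\lambda_k'$ by an edge of weight $\eps w_k$, and forget the ports. The result is a planar model with $n$ sites. In terms of the signatures $Z_1,Z_2$ of the two parts, its signature is
\[
Z(s\cup s')\ =\ \sum_{I\subset[N]}\ \prod_{k\in I}(\eps w_k)\ Z_1(s\cup\lambda_I)\,Z_2(s'\cup\lambda'_I)\,,
\]
where only sets $I$ with the parity of $s$ contribute.

Hence the pair $(A^\circ,\eps^{-1}A^\times)$ is a smooth function of $\eps$, of $w$, and of the edge weights of the two parts, including at $\eps=0$. There it equals $(\Lambda_p\oplus\Lambda_q,\,X)$. Its differential in the variables other than $\eps$ is surjective: the edge weights move the two diagonal blocks freely, and $w$ moves the coupling freely without affecting those blocks. By the implicit function theorem, for every small $\eps>0$ the same value is taken at nearby positive weights. For these weights $A=A_\eps$.
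\end{proof}

\appendix

\section{The case of at most five sites}\label{app}

It is convenient to allow signatures with $Z(\emptyset)=0$. A function $Z$ on the subsets of $[n]$ satisfies the \emph{matchgate identities} if, for all $S$ and $T$ with $S\triangle T=\{i_1<\dots<i_k\}$,
\begin{equation}\label{eq:MGI}
\sum_{a=1}^k(-1)^a\,Z(S\triangle\{i_a\})\,Z(T\triangle\{i_a\})\ =\ 0\,.
\end{equation}
We use the following facts; see \cite{CG}. The solutions of \eqref{eq:MGI} are exactly the signatures of planar graphs with arbitrary complex weights. Each solution is supported on sets of a single parity. The solutions with $Z(\emptyset)=1$ are exactly the families of principal Pfaffians of skew-symmetric matrices.

In particular, \eqref{eq:MGI} is preserved by flips, by forgetting sites, and by the gates \eqref{eq:gate} with $t$ of either sign. The first part of Theorem~\ref{thm:threshold} is therefore contained in the next statement.

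\begin{proposition}
For $n\le5$, every non-zero and non-negative solution of \eqref{eq:MGI} is a positive multiple of the signature of a planar model.
\end{proposition}

\begin{proof}
Suppose first that $n\le4$. After flips and normalization we have $Z(\emptyset)=1$, so that $Z$ is given by a matrix $A\in\cP_n$. If $n\le3$, any two sites are neighbours, and $A$ is obtained from idle sites by gates.

For $n=4$, multiply $A_{12},A_{23},A_{34},A_{14}$ by a common factor in $[0,1]$, chosen so that the Pfaffian of order four vanishes. If $A_{13}A_{24}=0$ we take the factor to be $0$. Gates restore the original entries, so it suffices to realize the reduced matrix. If the factor is $0$, that matrix has an idle site. Otherwise $A_{13}>0$, and the vanishing of the Pfaffian gives
\[
A_{13}\,A_2\ =\ A_{23}\,A_1+A_{12}\,A_3
\]
for the rows. The matrix is then obtained from a three-site model by inserting an idle site $2$ and copying both neighbours into it.

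Now let $n=5$. If $Z$ is positive on all sets of its parity, apply an inverse gate with the largest parameter which keeps $Z$ non-negative. We may thus assume that $Z$ vanishes on some set of its parity. We choose this set so that it differs in two sites from a set on which $Z>0$. After flips, $Z([5])=0$ and $Z$ is supported on singletons and triples, with some triple in the support.

For $|S|=2$ and $|T|=4$, the identities \eqref{eq:MGI} are now the Pl\"ucker relations for the values on triples. For $S=\emptyset$ and $|T|=4$, they say that the vector of values on singletons lies in the corresponding three-dimensional subspace of $\R^5$. So there are vectors $z_1,\dots,z_5$ spanning $\R^3$, and a linear functional $f$, such that
\[
Z_{ijk}=\det(z_i,z_j,z_k)\quad(i<j<k)\,,\qquad Z_i=f(z_i)\,.
\]
Copying $i$ into a cyclic neighbour $j$ replaces $z_j$ by $z_j+tz_i$. Hence, if some $z_j$ is a non-negative combination of its two neighbours, then $Z$ is obtained from a four-site signature by inserting an idle site and copying, and we are done. We reduce the general case to this one. We may assume that no $z_j$ is zero.

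\emph{Case 1: three cyclically consecutive vectors are dependent.} Suppose two neighbours are parallel, say $z_2=cz_1$. Completing $z_1$ to a basis and comparing two determinants shows that $c>0$, and we are done.

So assume that neighbours are independent and that $z_1,z_2,z_3$ span a plane. Choose $k\in\{4,5\}$ with $z_k$ outside this plane. Then
\[
Z_{13k}\,z_2\ =\ Z_{23k}\,z_1+Z_{12k}\,z_3\,,\qquad Z_{12k},\,Z_{23k}>0\,.
\]
If $Z_{13k}>0$ we are done. Otherwise $z_3$ is a negative multiple of $z_1$, which forces $Z_{145}=Z_{345}=0$. The same argument then applies to $z_3,z_4,z_5$. Either it concludes the proof, or it shows that $z_5$ is a negative multiple of $z_3$. The latter is impossible, because the neighbours $z_5$ and $z_1$ are independent.

\emph{Case 2: all cyclically consecutive triples have positive determinant.} The relations
\begin{equation}\label{eq:plucker}
\begin{aligned}
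Z_{124}Z_{235}&=Z_{123}Z_{245}+Z_{125}Z_{234}\,,\\
Z_{134}Z_{235}&=Z_{123}Z_{345}+Z_{135}Z_{234}\,,
\end{aligned}
\end{equation}
and their cyclic shifts show that all the $Z_{ijk}$ are positive. With indices taken modulo $5$, put
\[
y_j=z_j-t_jz_{j-1}\,,\qquad t_j=\frac{\det(z_j,z_{j+1},z_{j+2})}{\det(z_{j-1},z_{j+1},z_{j+2})}\ >\ 0\,.
\]
Replacing $z_j$ by $y_j$ is an inverse gate. It makes the triple $j,j+1,j+2$ dependent, and by \eqref{eq:plucker} it keeps the other determinants positive. If $f(y_j)\ge0$ for some $j$, this brings us to Case~1.

Suppose instead that $f(y_j)<0$ for all $j$. Then all $f(z_j)$ are positive, and we may rescale the vectors so that $f(z_j)=1$. They are now the vertices of a convex pentagon in the affine plane $f=1$, with exterior angles $\theta_j$. The inequality $f(y_j)<0$ becomes $t_j>1$. It says that $z_j$ is farther than $z_{j-1}$ from the line through $z_{j+1}$ and $z_{j+2}$, that is, $\theta_j+\theta_{j+1}>\pi$. Summing over $j$ gives $4\pi>5\pi$, a contradiction.
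\end{proof}

\begin{thebibliography}{99}

\bibitem{ALW} M.~Aizenman, M.~La\'inz Valc\'azar and S.~Warzel, Pfaffian correlation functions of planar dimer covers, \emph{J. Stat. Phys.} \textbf{166} (2017); arXiv:1609.02824.

\bibitem{ALPP} G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala, Entangleability of cones, \emph{Geom. Funct. Anal.} \textbf{31} (2021).

\bibitem{CG} J.-Y.~Cai and A.~Gorenstein, Matchgates revisited, \emph{Theory Comput.} \textbf{10} (2014).

\bibitem{CHSH} J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt, Proposed experiment to test local hidden-variable theories, \emph{Phys. Rev. Lett.} \textbf{23} (1969).

\bibitem{CGV} Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan, R\'eseaux \'electriques planaires II, \emph{Comment. Math. Helv.} \textbf{71} (1996).

\bibitem{CIM} E.~B.~Curtis, D.~Ingerman and J.~A.~Morrow, Circular planar graphs and resistor networks, \emph{Linear Algebra Appl.} \textbf{283} (1998).

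\bibitem{DK} C.~Ding and D.~Kim, Grassmann--Pl\"ucker functions for orthogonal matroids, arXiv:2601.19830.

\bibitem{EHL} D.~van Engelenburg, L.~Heeney and M.~Lis, Double cluster swapping for spin models: Pfaffian relations and sharpness, arXiv:2609.01362.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, Total positivity: tests and parametrizations, \emph{Math. Intelligencer} \textbf{22} (2000).

\bibitem{GP} P.~Galashin and P.~Pylyavskyy, Ising model and the positive orthogonal Grassmannian, \emph{Duke Math. J.} \textbf{169} (2020).

\bibitem{GJL} A.~Giuliani, I.~Jauslin and E.~H.~Lieb, A Pfaffian formula for monomer-dimer partition functions, \emph{J. Stat. Phys.} \textbf{163} (2016).

\bibitem{Kas} P.~W.~Kasteleyn, Dimer statistics and phase transitions, \emph{J. Math. Phys.} \textbf{4} (1963).

\bibitem{KK} B.~Kirchheim and J.~Kristensen, On rank one convex functions that are homogeneous of degree one, \emph{Arch. Ration. Mech. Anal.} \textbf{221} (2016).

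\bibitem{Kuo} E.~Kuo, Graphical condensation generalizations involving Pfaffians and determinants, arXiv:math/0605154.

\bibitem{Lam} T.~Lam, Totally nonnegative Grassmannian and Grassmann polytopes, in \emph{Current Developments in Mathematics 2014}, International Press, 2016.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, Temperley--Lieb pfaffinants and Schur $Q$-positivity conjectures, \emph{Adv. Math.} \textbf{218} (2008); arXiv:math/0612842.

\bibitem{LPwhirl} T.~Lam and P.~Pylyavskyy, Total positivity in loop groups, I: whirls and curls, \emph{Adv. Math.} \textbf{230} (2012).

\bibitem{Lis} M.~Lis, The planar Ising model and total positivity, \emph{J. Stat. Phys.} \textbf{166} (2017).

\bibitem{Mul} S.~M\"uller, Variational models for microstructure and phase transitions, in Lecture Notes in Math.\ \textbf{1713}, Springer, 1999.

\bibitem{PolR} S.~Poljak and J.~Rohn, Checking robust nonsingularity is NP-hard, \emph{Math. Control Signals Systems} \textbf{6} (1993).

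\bibitem{PRbox} S.~Popescu and D.~Rohrlich, Quantum nonlocality as an axiom, \emph{Found. Phys.} \textbf{24} (1994).

\bibitem{Pos} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{PR} V.~B.~Priezzhev and P.~Ruelle, Boundary monomers in the dimer model, \emph{Phys. Rev. E} \textbf{77} (2008); arXiv:0803.2652.

\bibitem{Spe} D.~E.~Speyer, Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian, \emph{Electron. J. Combin.} \textbf{23} (2016); arXiv:1510.03501.

\bibitem{TF} H.~N.~V.~Temperley and M.~E.~Fisher, Dimer problem in statistical mechanics -- an exact result, \emph{Philos. Mag.} \textbf{6} (1961).

\bibitem{Whi} A.~M.~Whitney, A reduction theorem for totally positive matrices, \emph{J. Analyse Math.} \textbf{2} (1952).

\end{thebibliography}

\end{document}
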